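\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Xreg}{\mathsf{X}_{\mathrm{reg}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
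\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Br}{Br}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[The covering theorem for local elliptic quotients]{A short proof of the covering theorem for local orbifold elliptic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rota's theorem that the normalized stability conditions on a local orbifold elliptic quotient have a component which covers the regular orbit space of an elliptic Weyl group, with deck group generated by spherical twists. The proof needs no classification of objects and no existence theorem for stable objects. We also show that the covering has to be understood in the orbifold sense.
\end{abstract}

\maketitle

\section{Introduction}

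Bridgeland's stability manifold $\Stab(\sD)$ of a triangulated category $\sD$ is locally modelled on $\Hom(K(\sD),\C)$, through the map $\pi$ which records the central charge \cite{Bri07}. For several Calabi--Yau categories of dimension two, $\pi$ makes a whole component into a covering space of the complement of the root hyperplanes. This happens for K3 surfaces \cite{Bri08}, Kleinian singularities \cite{Bri09} and preprojective algebras \cite{Ike14}. Rota \cite{Rot22} obtained such a theorem for local orbifold elliptic quotients, whose root systems are elliptic in the sense of Saito \cite{Sai85}. The purpose of this paper is to give a simpler proof of his result.

\subsection*{Summary of the results}

Let $E$ be an elliptic curve, and let $\mu$ be a group of order $k\in\{2,3,4,6\}$ of automorphisms of $E$ fixing the origin. Put $X=[E/\mu]$ and $Y=\Tot(\omega_X)$, and let $\sD\subset D^b(Y)$ consist of the complexes supported on the zero section $X$. The group $\Br(\sD)\subset\Aut(\sD)$ is generated by the twists along a finite set $\Pi$ of spherical objects: $\sO_X$, $\sO_X(1)$, and the simple sheaves attached to the non-trivial characters at the orbifold points.

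With the Euler form, $K(\sD)$ is the lattice of an elliptic root system $R$ with Weyl group $W$. Its radical has a basis $a,b$, where $-a$ is the class of a general point. The regular set is
\[
\Xreg=\{Z\in\Hom(K(\sD),\C)\mid Z(a)=1,\ \im Z(b)>0,\ Z(\alpha)\neq0\text{ for }\alpha\in R\}.
\]
A stability condition is \emph{normalized} if $Z(a)=1$. Coherent sheaves on the crepant resolution of the coarse space of $Y$ give a heart $\sA\subset\sD$, and a connected family $\sU$ of normalized stability conditions with this heart (Proposition \ref{prop_U}). We write $\Stab_n^\dagger(\sD)$ for the component of the normalized locus which contains $\sU$.

\begin{thm}[= \ref{thm_main}; cf.\ {\cite[Theorem 1.2]{Rot22}}]\label{thm_intro}
The central charge gives a covering map $\pi\colon\Stab_n^\dagger(\sD)\to\Xreg$. The composition
\[
\bar\pi\colon\Stab_n^\dagger(\sD)\to\Xreg/W
\]
is a Galois covering of the orbifold $\Xreg/W$, and its group of deck transformations is $\Br(\sD)$.
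\end{thm}

The proof in \cite{Rot22} has two long steps. We replace each by a short argument.

The first step is to cross a wall of $\sU$. In \cite[\S\S4.3, 4.4, 6.1]{Rot22}, the objects of $\sA$ are classified by means of perverse sheaves, and their images under a twist $\Phi_S$ are examined case by case. We only check that the objects of $\Phi_S\sA$ have phases in $[0,1]$ at one point of the wall. This can be read off the triangle defining $\Phi_S$, and it determines the heart on the other side (Proposition \ref{prop_wall}).

The second step is to show that $\im Z(b)$ does not vanish on $\Stab^\dagger_n(\sD)$. In \cite[\S5]{Rot22}, this comes from an existence theorem for stable objects, which rests on the Lenzing--Meltzer classification of sheaves on $X$ and on wall-crossing for spherical and radical classes. We observe instead that the hyperplanes $Z(\alpha)=0$ accumulate at every point of the boundary $\im Z(b)=0$ (Lemma \ref{lem_accumulate}). If the component reached that boundary, it would also reach a general point of one of the hyperplanes. Up to $\Br(\sD)$, a semistable line bundle on a rational curve would have zero central charge there, which is absurd (Proposition \ref{prop_closed}).

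No result proved in \cite{Rot22} is used. The main external inputs are Bridgeland's deformation theorem, the McKay correspondence (already needed to define $\sA$), and the description of equivalences which preserve skyscraper sheaves.

\subsection*{Remarks and further problems}

\begin{remark}[Orbifold points]
The word ``orbifold'' does not appear in \cite[Theorem 1.2]{Rot22}, and \cite[\S6.1]{Rot22} states that $\Br(\sD)$ acts freely. This needs a correction. For each value of $k$ there are points of $\Xreg$ with non-trivial stabilizer in $W$ (Example \ref{ex_fixed}). Above them $\Br(\sD)$ has non-trivial finite stabilizers, and $\bar\pi$ is not locally injective as a map to the topological quotient. Over the free orbits, $\bar\pi$ is a covering in the ordinary sense.
\end{remark}

\begin{remark}[Earlier work]
The general plan (prove a covering property, lift a chamber, cross its walls by twists) is due to Bridgeland \cite{Bri08,Bri09}. The choice of $\sA$ is Rota's, and so is the use of skyscraper sheaves in Lemma \ref{lem_points}, for which he credits Wemyss. Karube \cite{Kar23} proves a related covering theorem for the derived category of a reducible Kodaira curve itself. Like him, we work with a full complexified alcove and with all line bundles on the components; he constructs hearts on the walls by explicit tilting, which we do not need. Lemma \ref{lem_heart} is a variant of \cite[Lemma 6.4]{Bri07} and \cite[Lemma 4.7]{FLZ22}, and formula \eqref{eq_IU} is due to Ishii and Uehara \cite{IU05}. We include proofs of both. What we add is the phase bound in Proposition \ref{prop_wall} and the use of Lemma \ref{lem_accumulate}.
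\end{remark}

We do not reprove the existence theorem \cite[Theorem 1.1]{Rot22}, although we recover its application to the full component of $\Stab(\sD)$ in Corollary \ref{cor_full}. Nor do we address the conjecture that $\Stab_n^\dagger(\sD)$ is simply connected. For K3 categories with non-degenerate Mukai lattice, a criterion for contractibility which takes the covering property as a hypothesis is given in \cite{FLL26}.

\subsection*{Structure of the paper}
Sections \ref{sec_stab} and \ref{sec_roots} collect what we need about stability conditions and root systems. Section \ref{sec_cat} describes $\sD$ and $\Br(\sD)$ on the resolution. In Section \ref{sec_wall} we construct $\sU$ and cross its walls, and Section \ref{sec_main} completes the proof.

\subsection*{Conventions}
The ground field is $\C$. Autoequivalences are taken up to isomorphism, and $[\Phi]$ is the action of $\Phi$ on the Grothendieck group. A heart is the heart of a bounded t-structure.

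\section{Stability conditions}\label{sec_stab}

Let $\TT$ be a triangulated category such that $K(\TT)$ is a lattice of finite rank, and fix a norm on $K(\TT)_\R$. We write a stability condition as $(Z,\PP)$, where $\PP$ is its slicing, or as $(Z,\sA)$, where $\sA=\PP((0,1])$ is its heart. We always require the support property: $\abs{Z(F)}/\norm{[F]}$ is bounded away from zero on semistable objects $F$. In particular, every object is an iterated extension of its stable factors. A \emph{stability function} on a heart is a homomorphism $K(\TT)\to\C$ which sends the non-zero objects of the heart into $\{me^{i\pi\phi}\mid m>0,\ 0<\phi\le1\}$.

Let $\phi_\sigma^\pm(F)$ be the extreme Harder--Narasimhan phases of $F\ne0$, and set
\[
f(\sigma,\tau)=\sup_{F\neq0}\max_{\pm}\abs{\phi_\sigma^\pm(F)-\phi_\tau^\pm(F)}.
\]
The topology of $\Stab(\TT)$ is induced by $f$ and by the central charge map $\pi$. The functions $\phi^\pm_\sigma(F)$ are continuous in $\sigma$. Hence, for fixed $F$, the conditions ``$F$ is semistable'' and ``$F\in\PP([0,1])$'' are closed.

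\begin{thm}[{\cite[Theorems 1.2 and 7.1, Lemma 6.4]{Bri07}}]\label{thm_deform}
The map $\pi\colon\Stab(\TT)\to\Hom(K(\TT),\C)$ is a local homeomorphism. Moreover, for $\sigma=(Z,\PP)\in\Stab(\TT)$:
\begin{enumerate}[(i)]
\item if $\pi(\tau)=Z$ and $f(\sigma,\tau)<1$, then $\tau=\sigma$;
\item if $0<\epsilon<1/8$ and $\abs{Z'(F)-Z(F)}<\sin(\pi\epsilon)\abs{Z(F)}$ for all $\sigma$-stable $F$, then there is $\tau$ with $\pi(\tau)=Z'$ and $f(\sigma,\tau)<\epsilon$.
\end{enumerate}
\end{thm}

For the comparison of the support property with Bridgeland's finiteness conditions, see \cite[Lemma 4.5]{Bri08} and \cite[Appendix B]{BM11}. The next lemma is our only tool for identifying hearts.

\begin{lemma}\label{lem_heart}
Let $\sigma_0=(Z_0,\PP_0)$ and $\sigma=(Z,\PP)$ satisfy $f(\sigma_0,\sigma)<1$, and let $\sA\subset\PP_0([0,1])$ be a heart. If $Z$ is a stability function on $\sA$, then $\sA$ is the heart of $\sigma$.
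\end{lemma}

\begin{proof}
We have $\sA\subset\PP((-1,2])$, so the t-structure of $\sA$ satisfies $\TT^{\ge1}\subset\PP({\le}1)$ and $\TT^{\le-1}\subset\PP({>}0)$. Passing to orthogonals gives
\[
\PP({>}1)\subset\TT^{\le0},\qquad\PP({\le}0)\subset\TT^{\ge0}.
\]
Take $F\in\sA$ and cut its Harder--Narasimhan filtration at phase $1$. This gives a triangle $F'\to F\to F''$ with $F'\in\PP((1,2])\subset\TT^{\le0}$. As $F'$ is an extension of $F$ by $F''[-1]\in\PP({\le}0)$, it also lies in $\TT^{\ge0}$. Thus $F'\in\sA\cap\PP((1,2])$. The charges of non-zero objects of these two categories lie in disjoint half-planes, so $F'=0$.

Now cut at phase $0$. Then $F''\in\PP((-1,0])\subset\TT^{\ge0}$ is an extension of $F'[1]\in\PP({>}1)$ by $F$. So $F''$ lies in $\sA$, and it vanishes for the same reason. Therefore $\sA\subset\PP((0,1])$, and nested hearts are equal.
\end{proof}

\section{Elliptic root systems}\label{sec_roots}

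\subsection{Roots and the Weyl group}

For $k=2,3,4,6$, let $(a_1,\dots,a_s)$ be $(2,2,2,2)$, $(3,3,3)$, $(4,4,2)$, $(6,3,2)$ respectively. Let $\Gamma_a$ be the star with central vertex $0$ and arms $(i,1),\dots,(i,a_i-1)$, numbered outwards. It is the affine diagram $\tilde D_4$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. Write $\alpha_v$ for its simple roots, $(Q_a,\chi)$ for its root lattice, $R_a$ for its real roots and $W_a$ for its Weyl group. The form $\chi$ is even and positive semidefinite, and $R_a$ is the set of vectors of square $2$ \cite[Proposition 5.10]{Kac90}. The radical is generated by the minimal positive imaginary root $b$, whose coefficient at $\alpha_0$ is $k$.

Extend $\chi$ to $Q=Q_a\oplus\Z a$ so that its radical is $N=\Z a\oplus\Z b$. The elliptic root system is
\[
R=R_a+\Z a=\{\alpha\in Q\mid\chi(\alpha,\alpha)=2\},
\]
and we put $\Delta=R\cup(N\setminus\{0\})$. The Weyl group $W$ is generated by the reflections $w_\alpha(\beta)=\beta-\chi(\beta,\alpha)\alpha$ for $\alpha\in R$. The maps
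\[
r_\gamma(\beta)=\beta-\chi(\beta,\gamma)a\qquad(\gamma\in Q_a)
\]
form a group $T$ normalized by $W_a$, and $r_\gamma=\id$ exactly when $\gamma\in\Z b$. Since $w_{\alpha+na}=w_\alpha r_{n\alpha}$ for $\alpha\in R_a$, we have $W=T\rtimes W_a$.

\subsection{Regular set and chambers}\label{ssec_chambers}

The group $W$ acts by $wZ=Z\circ w^{-1}$ on the convex set
\[
\EE=\{Z\in\Hom(Q,\C)\mid Z(a)=1,\ \im Z(b)>0\}.
\]
For $\alpha\in R$ let $H_\alpha=\{Z\in\EE\mid Z(\alpha)=0\}$, and put $\Xreg=\EE\setminus\bigcup_\alpha H_\alpha$.

\begin{lemma}\label{lem_estimate}
The hyperplanes $H_\alpha$ are locally finite in $\EE$, and $W$ acts properly discontinuously on $\EE$. For $Z\in\Xreg$ we have $\inf_{\beta\in\Delta}\abs{Z(\beta)}/\norm{\beta}>0$.
\end{lemma}

\begin{proof}
As $Q/N$ is positive definite, $\Delta$ lies in finitely many cosets of $N$. Each $Z\in\EE$ restricts to an $\R$-linear isomorphism $N_\R\to\C$. So for every compact $K\subset\EE$ there is $c>0$ with
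\[
\norm\beta\le c\,(1+\abs{Z(\beta)})\qquad(\beta\in\Delta,\ Z\in K).
\]
Hence only finitely many $H_\alpha$ meet $K$. If $Z$ and $wZ$ lie in $K$, the inequality bounds all the $w^{-1}\alpha_v$, which leaves finitely many possibilities for $w$. Finally, it gives $\abs{Z(\beta)}\ge\norm\beta/2c$ for all but finitely many $\beta\in\Delta$, and a point of $\Xreg$ vanishes nowhere on $\Delta$.
\end{proof}

In particular, $\Xreg$ is open and connected in the affine space $Z(a)=1$.

A \emph{wall} is a real hyperplane $M_\alpha=\{Z\in\EE\mid\im Z(\alpha)=0\}$ with $\alpha\in R$. We have $M_\alpha=M_\beta$ exactly when $\beta\in\pm\alpha+\Z a$. The walls are pulled back, by $Z\mapsto\im Z$, from the reflection arrangement of $W_a$ in the interior of its Tits cone. So they are locally finite, and $W_a$ permutes the components of their complement simply transitively \cite[Propositions 3.12 and 5.8]{Kac90}. These components, the \emph{chambers}, are convex subsets of $\Xreg$. One of them is
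\[
A=\{Z\in\EE\mid\im Z(\alpha_v)>0\text{ for all }v\}.
\]
The group $T$ does not change $\im Z$, so the stabilizer of $A$ in $W$ is $T$.

If a point of $\overline A\cap\EE$ lies on exactly one wall, that wall is some $M_{\alpha_v}$. If the point is also in $\Xreg$, then $Z(\alpha_v)\in\R\setminus\Z$, so it lies in one of the convex sets
\[
A_\alpha=\{Z\in\EE\mid Z(\alpha)\in(-1,0),\ \im Z(\alpha_u)>0\text{ for }u\ne v\},\qquad\alpha\in\alpha_v+\Z a.
\]
Conversely, $A_\alpha$ meets no wall other than $M_\alpha$, and the chambers on its two sides are $A$ and $w_{\alpha_v}A=w_\alpha A$. The set $A\cup A_\alpha\cup w_\alpha A$ is open in $\Xreg$ and star-shaped about any point of $A_\alpha$.

\subsection{Boundary and fixed points}

\begin{lemma}\label{lem_accumulate}
Suppose $Z(a)=1$, $\im Z(b)\ge0$ and $Z\notin\Xreg$. Then every neighborhood of $Z$ contains a point of some $H_\alpha$ which lies on no wall other than $M_\alpha$.
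\end{lemma}

\begin{proof}
The sets $H_\alpha$ and $M_\alpha$ have the same image under $Z\mapsto\im Z$, so no other wall contains $H_\alpha$. The points of $H_\alpha$ lying on only one wall are therefore dense in $H_\alpha$. It remains to show that $Z$ is in the closure of $\bigcup H_\alpha$ when $Z(b)$ is real.

After an arbitrarily small change of $Z$ which keeps $Z(a)$ and $Z(b)$, there is $\beta\in R$ with $\im Z(\beta)<0$. Choose a real linear form $\ell$ with $\ell(a)=\ell(\beta)=0$ and $\ell(b)=1$. For integers $m\geq1$ put
\[
\beta_m=\beta+mb-\lfloor mZ(b)\rfloor a\in R,\qquad Z_m=Z-\frac{Z(\beta_m)}{m}\,\ell.
\]
Then $Z_m(a)=1$, $Z_m(\beta_m)=0$ and $\im Z_m(b)=-\im Z(\beta)/m>0$, so $Z_m\in H_{\beta_m}$. The numbers $Z(\beta_m)$ are bounded, so $Z_m\to Z$.
\end{proof}

The following example explains why orbifolds appear in Theorem \ref{thm_intro}; the proof does not use it. It reflects two classical facts: elliptic Coxeter transformations have finite order \cite{Sai85}, and Looijenga's quotients are weighted projective spaces \cite{Loo76}.

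\begin{example}\label{ex_fixed}
Define $Z\in\EE$ by $Z(\alpha_0)=\sqrt{-1}$ and $Z(\alpha_{(i,j)})=-1/a_i$. A root with real charge has coefficient $0$ at $\alpha_0$. Up to sign and modulo $a$, it is a sum of $h$ consecutive simple roots of one arm, with $0<h<a_i$. Its charge is then not an integer, so $Z\in\Xreg$.

Let $w=\prod_iw_{\alpha_{(i,1)}}\cdots w_{\alpha_{(i,a_i-1)}}$. It sends $\alpha_0$ to $\alpha_0+\sum_i\alpha_{(i,1)}$, the tip $\alpha_{(i,a_i-1)}$ to $-\sum_j\alpha_{(i,j)}$, and any other $\alpha_{(i,j)}$ to $\alpha_{(i,j+1)}$. In these three cases $Z(w\alpha_v)-Z(\alpha_v)$ equals $-\sum_i1/a_i=2-s$, $1$ and $0$. These are also the values of $\chi(\alpha_v,\gamma)$ for $\gamma=\sum_u\alpha_u$. Hence the non-trivial element $wr_\gamma\in W$ fixes $Z$.
\end{example}

\section{The category of a local elliptic quotient}\label{sec_cat}

\subsection{The resolution and its root lattice}

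The orbifold $X$ has coarse space $\mathbb P^1$ and orbifold points of orders $a_1,\dots,a_s$, and $\sO_X(n)$ denotes the pull-back of $\sO_{\mathbb P^1}(n)$. Let $Y'$ be the minimal resolution of $\Tot(\omega_E)/\mu=(E\times\C)/\mu$. The $k$-th power of the coordinate on $\C$ defines an elliptic fibration $g\colon Y'\to\C$. The support $X'$ of $g^{-1}(0)$ consists of the strict transform $C_0$ of $E/\mu$ and the exceptional curves $C_{(i,j)}$. These are $(-2)$-curves with dual graph $\Gamma_a$: the fibre has Kodaira type $I_0^*$, $IV^*$, $III^*$ or $II^*$.

The surface $Y'$ is the Hilbert scheme of $\mu$-clusters in $E\times\C$, and the universal cluster is the kernel of an equivalence $\Psi\colon D^b(Y')\to D^b(Y)$ \cite{BKR01}. It identifies the complexes supported on $X'$ with $\sD$. It sends the sheaves $\sO_{C_{(i,j)}}(-1)$ to the simple sheaves given by the non-trivial characters at the orbifold points \cite{KV00}. Over $C_0$ the universal cluster is the flat family $E\to E/\mu$, so $\Psi(\sO_{C_0}(n))=\sO_X(n)$.

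From now on we use $\Psi$ to regard $\sD$ as a subcategory of $D^b(Y')$. Then
\[
\Pi=\{\sO_{C_0},\,\sO_{C_0}(1)\}\cup\{\sO_{C_v}(-1)\mid v\ne0\}
\]
is a subset of $\sS=\{\sO_{C_v}(n)\mid v\text{ a vertex},\ n\in\Z\}$. The heart $\sA$, called $\sA_R$ in \cite{Rot22}, is the category of coherent sheaves supported on $X'$. It is noetherian, and its simple objects are the skyscrapers $\sO_y$. Since $\omega_{Y'}$ is trivial, Serre duality in $\sD$ reads $\Hom^i(F,G)\simeq\Hom^{2-i}(G,F)^*$.

By d\'evissage, $K(\sD)$ is generated by
\[
a=-[\sO_y],\qquad\alpha_0=[\sO_{C_0}],\qquad\alpha_v=[\sO_{C_v}(-1)]\quad(v\ne0).
\]
The Euler characteristic and the multiplicities along the $C_v$ show that these classes are independent. By Riemann--Roch the Euler form is $-c_1(F)\cdot c_1(G)$, so $K(\sD)=(Q,\chi)$. The classes of the objects of $\sS$ are exactly the roots $\alpha_v+na$.

For $\gamma=\sum d_v\alpha_v\in Q_a$, let $L_\gamma\in\Aut(\sD)$ be the tensor product with $\sO(-\sum d_vC_v)$. Then $[L_\gamma]=r_\gamma$. The divisor of $g$ is orthogonal to every $C_v$ and has multiplicity $k$ along $C_0$, so its coefficients are those of $b$. Thus $L_b\simeq\id$, and $L_\gamma$ depends only on $r_\gamma$.

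\subsection{Spherical twists}

Each $S\in\sS$ is spherical. Its twist $\Phi_S$ is an autoequivalence \cite{ST01} which fits in triangles
\begin{equation}\label{eq_twist}
F\to\Phi_SF\to\bigoplus_i\Hom^i(S,F)\otimes S[1-i].
\end{equation}
It satisfies $\Phi_SS\simeq S[-1]$ and $[\Phi_S]=w_{[S]}$. By definition, $\Br(\sD)=\langle\Phi_S\mid S\in\Pi\rangle$.

\begin{lemma}\label{lem_points}
Let $\Phi$ be a composition of functors $\Phi_S^{\pm1}$, $S\in\sS$, which sends every $\sO_y$, $y\in X'$, to a skyscraper. Then $\Phi\simeq L_\gamma$ for some $\gamma$. In particular, if $[\Phi]=\id$ then $\Phi\simeq\id$.
\end{lemma}

\begin{proof}
The objects of $\sS$ remain spherical on a smooth projective compactification of $Y'$, so $\Phi$ extends to its derived category. By \eqref{eq_twist}, the extension fixes $\sO_y$ for $y\notin X'$, and $\Phi(\sO)$ is isomorphic to $\sO$ away from $X'$. On a smooth projective variety, an autoequivalence sending all skyscrapers to skyscrapers is the push-forward by an automorphism followed by the tensor product with a line bundle $\sL$ \cite[Corollary 5.23]{Huy06}. Here the automorphism is the identity away from $X'$, hence everywhere. The bundle $\sL=\Phi(\sO)$ is trivial away from $X'$, so it comes from a divisor supported on $X'$.
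\end{proof}

\begin{lemma}\label{lem_Br}
The group $\Br(\sD)$ contains $\Phi_S$ for all $S\in\sS$ and $L_\gamma$ for all $\gamma\in Q_a$. It maps onto $W$.
\end{lemma}

\begin{proof}
For $S=\sO_{C_v}(n)$, write $S(m)=\sO_{C_v}(n+m)$. We first show that
\begin{equation}\label{eq_IU}
\Phi_{S(-1)}\Phi_S\simeq L_{-\alpha_v}.
\end{equation}
The space $\Hom^\bullet(S,S(1))$ is $\C^2$ in degree $0$, so the Euler sequence gives $\Phi_S(S(1))\simeq S(-1)[1]$. Hence the left side of \eqref{eq_IU} sends $S$ to $S(-2)$ and $S(1)$ to $S(-1)$. A skyscraper on $C_v$ is the cone of a non-zero map $S\to S(1)$, so it goes to a skyscraper. The other skyscrapers are fixed. Now \eqref{eq_IU} follows from Lemma \ref{lem_points}, because $w_{[S]+a}w_{[S]}=r_{-\alpha_v}$.

Call a vertex $v$ good if $\Br(\sD)$ contains the twists along two line bundles of consecutive degrees on $C_v$. By \eqref{eq_IU}, it then contains $L_{\alpha_v}$ and the twists along all line bundles on $C_v$. The vertex $0$ is good. If $v$ is good and $u\neq0$ is adjacent to $v$, then $u$ is good, since $L_{\alpha_v}$ conjugates the twist along $\sO_{C_u}(-1)$ to the twist along $\sO_{C_u}(-2)$. So all vertices are good. The last claim follows from $W=T\rtimes W_a$.
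\end{proof}

\section{Chambers and wall-crossing}\label{sec_wall}

\subsection{The covering property}

A stable object $F\in\sD$ has $\Hom(F,F)=\C$ and no self-extensions of negative degree. Serre duality gives $\chi(F,F)=2-\dim\Hom^1(F,F)\le2$. As $\chi$ is even and positive semidefinite, and $[F]\neq0$, we obtain
\begin{equation}\label{eq_stable}
[F]\in\Delta\quad\text{for every stable object }F.
\end{equation}
This allows us to argue as in \cite[\S8]{Bri08}.

\begin{proposition}\label{prop_cover}
The map $\pi\colon\pi^{-1}(\Xreg)\to\Xreg$ is a covering map.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_estimate}, each $Z\in\Xreg$ has an open neighborhood $V\subset\Xreg$ such that
\[
\abs{Z'(\beta)-Z''(\beta)}<\sin(\pi/10)\abs{Z''(\beta)}\qquad(Z',Z''\in V,\ \beta\in\Delta).
\]
For $\sigma\in\pi^{-1}(Z)$, consider the open set $V_\sigma=\{\tau\in\pi^{-1}(V)\mid f(\sigma,\tau)<1/2\}$. By Theorem \ref{thm_deform}(i), these sets are disjoint and $\pi$ is injective on each. By Theorem \ref{thm_deform}(ii) and \eqref{eq_stable}, each maps onto $V$ and their union is $\pi^{-1}(V)$.
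\end{proof}

A \emph{sheet} is a connected component of the preimage of a chamber. Chambers are convex, so every sheet maps homeomorphically onto its chamber. The group $\Br(\sD)$ permutes the sheets, since $\pi(\Phi\sigma)=[\Phi]\pi(\sigma)$.

\subsection{The fundamental sheet}

\begin{proposition}\label{prop_U}
For every $Z\in A$, the pair $(Z,\sA)$ is a stability condition, and these pairs form a sheet $\sU$. If $\sigma_0=(Z_0,\PP_0)$ lies in the closure $\overline\sU\subset\Stab(\sD)$, then $\sA\subset\PP_0([0,1])$ and all objects of $\sS$ are $\sigma_0$-semistable.
\end{proposition}

\begin{proof}
Each $Z\in A$ is a stability function on $\sA$: a sheaf with one-dimensional support has $\im Z>0$, and a sheaf of finite length $n$ has charge $-n$.

Consider first the point $Z\in A$ with $Z(\alpha_v)=\sqrt{-1}$ for all $v$. Since $\sA$ is noetherian and $\im Z$ has discrete image, Harder--Narasimhan filtrations exist \cite[Proposition 4.10]{MS17}. Since $Z$ has discrete image, semistable objects have finite filtrations by stable objects of the same phase. The support property then follows from \eqref{eq_stable} and Lemma \ref{lem_estimate}. Let $\sU$ be the sheet through $(Z,\sA)$.

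If $\sigma_0$ is a limit of stability conditions with heart $\sA$, then $\sA\subset\PP_0([0,1])$. By Lemma \ref{lem_heart}, all points of $\sU$ near $\sigma_0$ have heart $\sA$. The points with heart $\sA$ thus form a non-empty open and closed subset of $\sU$, which must be all of $\sU$.

Finally, on $\sU$ an object $S\in\sS$ has phase less than $1$, while its proper non-zero quotients have finite length and phase $1$. So $S$ is stable on $\sU$ and semistable on $\overline\sU$.
\end{proof}

The region $U$ of \cite[\S4.5]{Rot22} consists of the pairs $(Z,\sA)$ with $Z$ in a certain subset of $A$. So the component $\Stab_n^\dagger(\sD)$ of the normalized locus containing $\sU$ is the one considered there.

\subsection{Crossing a wall}

Let $S\in\sS$ have class $\alpha$. The covering is trivial over the star-shaped set $A\cup A_\alpha\cup w_\alpha A$. Let $\Omega_S$ be the lift of this set which contains $\sU$.

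\begin{proposition}\label{prop_wall}
The part of $\Omega_S$ over $w_\alpha A$ is the sheet $\Phi_S\,\sU$.
\end{proposition}

\begin{proof}
Choose $\sigma_0=(Z_0,\PP_0)\in\Omega_S$ with $Z_0\in A_\alpha$ and $Z_0(\alpha)=-1/2$. It lies in $\overline\sU$, so $\sA\subset\PP_0([0,1])$ and $S\in\PP_0(1)$. The classes in $\Delta$ with real charge lie in $\Z\alpha+\Z a$, so the stable factors of $S$ have charges in $\frac12\Z_{<0}$. These charges add up to $-1/2$, so $S$ is $\sigma_0$-stable.

We claim that $\Phi_S\sA\subset\PP_0([0,1])$. Note that the term $S[1-i]$ in \eqref{eq_twist} has phase $2-i$. Let $F\in\sA$. Then $\Hom^i(S,F)=0$ for $i>2$, which gives $\Phi_SF\in\PP_0({\ge}0)$. For the upper bound it is enough to treat a $\sigma_0$-stable factor $G$ of $F$. If $G\simeq S$, then $\Phi_SG\simeq S[-1]$ has phase $0$. Otherwise $\Hom^i(S,G)=0$ for $i\le0$, because $G$ is stable of phase at most $1$ and $S$ is stable of phase $1$. Then \eqref{eq_twist} gives $\Phi_SG\in\PP_0({\le}1)$. This proves the claim.

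Now take $\sigma\in\Omega_S$ with central charge $Z\in w_\alpha A$ and $f(\sigma_0,\sigma)<1$. Since $w_\alpha Z\in A$, the charge $Z$ is a stability function on $\Phi_S\sA$. By Lemma \ref{lem_heart},
\[
\sigma=(Z,\Phi_S\sA)=\Phi_S(w_\alpha Z,\sA)\in\Phi_S\,\sU.
\]
Two sheets with a common point coincide.
\end{proof}

\section{Stability conditions on \texorpdfstring{$\sD$}{D}}\label{sec_main}

Let $\Sigma$ be the connected component of $\pi^{-1}(\Xreg)$ containing $\sU$. It is open in the normalized locus. As $\Xreg$ is connected, $\pi\colon\Sigma\to\Xreg$ is a surjective covering map.

\subsection{The group action and the image of the central charge}

\begin{lemma}\label{lem_sheets}
The group $\Br(\sD)$ preserves $\Sigma$ and acts transitively on the sheets contained in $\Sigma$.
\end{lemma}

\begin{proof}
For $S\in\sS$, the components $\Sigma$ and $\Phi_S\Sigma$ of $\pi^{-1}(\Xreg)$ both contain $\Phi_S\,\sU$, by Proposition \ref{prop_wall}. So they are equal.

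The preimages of the walls form a locally finite family of real hypersurfaces in the connected manifold $\Sigma$, and any two meet in codimension two. Hence $\sU$ can be joined to any other sheet in $\Sigma$ by a path which crosses them finitely many times, transversally and one at a time. Suppose that the path leaves a sheet $\Phi\,\sU$, with $\Phi\in\Br(\sD)$, at a point $\sigma$. By Section \ref{ssec_chambers}, the point $\Phi^{-1}\sigma\in\overline\sU$ lies over $A_{[S]}$ for some $S\in\sS$, and so it belongs to $\Omega_S$. By Proposition \ref{prop_wall}, the next sheet on the path is $\Phi\Phi_S\,\sU$. Since $\Phi_S\in\Br(\sD)$ by Lemma \ref{lem_Br}, we conclude by induction.
\end{proof}

\begin{proposition}\label{prop_closed}
We have $\Sigma=\Stab_n^\dagger(\sD)$.
\end{proposition}

\begin{proof}
We must show that $\Sigma$ is closed in the normalized locus. It is closed in $\pi^{-1}(\Xreg)$, so suppose that $\sigma\in\overline\Sigma$ and $\pi(\sigma)\notin\Xreg$. Choose a neighborhood $B$ of $\sigma$ in the normalized locus which maps homeomorphically onto a convex open subset $V$ of the affine space $Z(a)=1$. The set $V\cap\Xreg$ is connected, being the complement of a locally finite family of complex hyperplanes in the convex set $V\cap\EE$. Its lift to $B$ meets $\Sigma$, and hence is contained in $\Sigma$.

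By Lemma \ref{lem_accumulate}, there is $\sigma'\in B$ whose central charge lies in $\EE$, vanishes on a root, and lies on only one wall. Let $A'$ be a chamber with $\pi(\sigma')$ in its closure. The lift to $B$ of the convex set $V\cap A'$ is contained in a single sheet of $\Sigma$. By Lemma \ref{lem_sheets}, this sheet is $\Phi\,\sU$ for some $\Phi\in\Br(\sD)$. Hence $\sigma_0=\Phi^{-1}\sigma'$ belongs to $\overline\sU$.

The central charge $Z_0\in\overline A\cap\EE$ of $\sigma_0$ again vanishes on a root $\alpha$ and lies on only one wall. That wall is both $M_\alpha$ and some $M_{\alpha_v}$. So $\pm\alpha\in\alpha_v+\Z a$ is the class of an object $S\in\sS$. By Proposition \ref{prop_U}, $S$ is $\sigma_0$-semistable, which contradicts $Z_0(S)=0$.
\end{proof}

\subsection{Proof of the main theorem}

The quotient $\Xreg/W$ is an orbifold by Lemma \ref{lem_estimate}. Its charts are the maps $V\to V/W_Z$, where $W_Z$ is the finite stabilizer of a point $Z$, and $V$ is a connected $W_Z$-invariant open neighborhood of $Z$ disjoint from $wV$ for $w\notin W_Z$. A map from a manifold to $\Xreg/W$ is an \emph{orbifold covering} if, for small $V$, the preimage of $V/W_Z$ is a disjoint union of copies of this chart. It is \emph{Galois} if its deck transformations act transitively on the fibres.

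\begin{thm}\label{thm_main}
The group $\Br(\sD)$ preserves $\Stab_n^\dagger(\sD)$, and:
\begin{enumerate}[(i)]
\item $\pi\colon\Stab_n^\dagger(\sD)\to\Xreg$ is a surjective covering map, and the kernel $P$ of $\Br(\sD)\to W$ acts simply transitively on its fibres;
\item $\bar\pi\colon\Stab_n^\dagger(\sD)\to\Xreg/W$ is a Galois orbifold covering, and the action identifies $\Br(\sD)$ with its group of deck transformations.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop_closed} and Lemma \ref{lem_sheets}, $\Stab_n^\dagger(\sD)=\Sigma$ covers $\Xreg$ and is preserved by $\Br(\sD)$.

(i) The group $P$ acts by deck transformations of this connected covering, so it is enough to consider the fibre through a point $\sigma\in\sU$. Let $\sigma'$ be in that fibre. By Lemma \ref{lem_sheets}, $\sigma'\in\Phi\,\sU$ for some $\Phi\in\Br(\sD)$. Then $[\Phi]$ preserves $A$, so $[\Phi]=r_\gamma$ for some $\gamma$. The functor $L_\gamma\in\Br(\sD)$ preserves $\sA$ and $A$, hence $\sU$. So $\Phi L_\gamma^{-1}$ lies in $P$ and maps $\sU$ to the sheet of $\sigma'$. It therefore maps $\sigma$ to $\sigma'$.

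If $\Phi\in P$ fixes $\sigma$, then it preserves $\sA$ and permutes its simple objects, the skyscrapers. So $\Phi\simeq\id$ by Lemma \ref{lem_points}.

(ii) Taking charts $V$ which are evenly covered by $\pi$ shows that $\bar\pi$ is an orbifold covering. Its fibres are the orbits of $\Br(\sD)$, by (i) and the surjectivity of $\Br(\sD)\to W$. The action is faithful, because $W$ acts faithfully on $\Xreg$ and $P$ acts freely on $\Sigma$.

The points of $\Xreg$ with non-trivial stabilizer lie in a locally finite union of proper complex affine subspaces. So the preimage $\Sigma'\subset\Sigma$ of the set of free orbits is connected and dense, and $\bar\pi$ is an ordinary covering on it. A homeomorphism of $\Sigma$ commuting with $\bar\pi$ agrees with an element of $\Br(\sD)$ at one point of $\Sigma'$. It then does so on all of $\Sigma'$, and by continuity on $\Sigma$.
\end{proof}

By (i), the stabilizer of $\sigma$ in $\Br(\sD)$ maps isomorphically onto the stabilizer of $\pi(\sigma)$ in $W$. It is therefore non-trivial above the point of Example \ref{ex_fixed}.

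We end by removing the normalization. Recall that $\C$ acts on $\Stab(\sD)$ by rescaling central charges and shifting phases. Let $\Stab^\dagger(\sD)$ be the component of $\Stab(\sD)$ containing $\sU$.

\begin{corollary}[{cf.\ \cite[\S\S5.3, 5.4]{Rot22}}]\label{cor_full}
We have $\Stab^\dagger(\sD)=\C\cdot\Stab_n^\dagger(\sD)$. In particular, $Z(a)\ne0$ and $\im\bigl(Z(b)/Z(a)\bigr)>0$ on $\Stab^\dagger(\sD)$.
\end{corollary}

\begin{proof}
Normalizing with local branches of $\log Z(a)$ shows that the connected set $\C\cdot\Sigma$ is open and closed in the locus $Z(a)\ne0$. Let $\sigma=(Z,\PP)$ be in its closure in $\Stab(\sD)$. The union of the sheets is dense in $\Sigma$, so there are $\Phi\in\Br(\sD)$ and $\tau\in\C\cdot\Phi\,\sU$ with $f(\sigma,\tau)<1/2$. The object $\Phi(\sO_y)$ is $\tau$-stable of class $-a$. Its $\sigma$-phases lie in an open interval of length $1$, so $Z(a)\ne0$.
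\end{proof}

\end{document}
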